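\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[textwidth=6.5in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\newcommand{\PlH}[1]{\operatorname{Pl\text{-}Holant}(#1)}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\vac}{\mathbf 1}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
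\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\title{A Dichotomy for Planar Holant Problems\\
with Positive Definite Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a complexity dichotomy for planar Holant problems defined by
positive definite gates, of any even arity and over any finite domain.
No auxiliary signatures are assumed, and the gates need not commute.
The problem is solvable in polynomial time if its four-port gadgets are
polynomial functions of their pair marginals, and is
$\#\mathrm P$-hard otherwise. The dichotomy extends to all gate sets
that generate connected self-adjoint algebraic groups. On a domain of
odd size, every entangling gate in this class is hard. The proof
shows that limits of planar gadgets form flag varieties, which forces
their weight polytopes to be products of simplices. A triangular face
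lets us count three-colorings. A product of segments yields a form of
Wick's rule and an elimination algorithm. As applications we obtain
finite hardness tests, and hardness of every nonscalar positive
definite gate with an irreducible continuous symmetry.
\end{abstract}

\section{Introduction}\label{sec:intro}

Perfect matchings, edge colorings, vertex models and quantum amplitudes
all lead to the same computation. A table of numbers sits at each
vertex of a graph, and the product of the tables is summed over all
assignments of states to the edges. Counting complexity calls this a
Holant problem, and physics calls it the contraction of a tensor
network.

Some of these sums become easy in the plane. The main examples are
Valiant's matchgates \cite{valiant2008}, which describe free fermions
\cite{terhal2002} and have two states per edge. For larger domains the
planar classification is open in general; see \cite[Section~1]{whistler2026}.
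It has recently been carried out for classical spins with a nonnegative
pair interaction \cite{caiTang2026,liuMeng2026}. In that setting all
the interactions at a spin commute. Is there still a dichotomy when the
Boltzmann weight $e^{-h}$ comes from an arbitrary Hermitian operator
$h$ on several sites? Can a system with three states per site be
solvable in the plane in a way that has no two-state counterpart?

Fix a domain $[q]$ and write $\B_k=\End((\C^q)^{\otimes k})$.
A \emph{gate on $k\ge1$ sites} is a matrix $g\in\B_k$. We identify it
with the signature of arity $2k$ given by
\[
 (x_1,\ldots,x_k,y_k,\ldots,y_1)\longmapsto g_{x_1\cdots x_k,\,y_1\cdots y_k}.
\]
Let $\F$ be a finite set of gates with algebraic entries. An instance
$\Omega$ of $\PlH{\F}$ is a plane multigraph with a gate $g_v\in\F$
at each vertex $v$. The arguments of $g_v$ are the edge ends at $v$,
read clockwise from a marked one. The task is to compute exactly
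\[
 Z(\Omega)=\sum_{\sigma:E(\Omega)\to[q]}\ \prod_{v}g_v(\sigma|_v).
\]
A gate may thus be used in any rotation. Equalities of higher arity,
unary functions and wire crossings are not provided.

\subsection{Main results}

We answer the first question affirmatively. In
Section~\ref{sec:ports} we attach to $\F$ a matrix algebra $A$,
generated by the operator Schmidt factors of logarithms of planar
gadgets. A \emph{port} is a bundle of legs carrying an element of $A$.
The limits of planar gadgets with $k$ ports form an irreducible variety
$\V_k\subseteq A^{\otimes k}$. Let $\tau$ be the normalized trace.
A \emph{marginal} of $\psi\in A^{\otimes k}$ is obtained by applying
$\tau$ to some of its factors.

\begin{definition}\label{def:wick}
The set $\F$ has the \emph{Wick property} if there is a polynomial map
that recovers every $\psi\in\V_4$ with $\tau^{\otimes4}(\psi)=1$ from
its six marginals on pairs of ports.
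\end{definition}

For the Ising model, this is the Pfaffian formula for the correlation
of four boundary spins.

\begin{theorem}[Positive definite gates]\label{thm:main}
Let $q\ge1$ and let $\F$ be a finite set of Hermitian positive definite
gates with algebraic entries. If $\F$ has the Wick property, then
$\PlH{\F}\in\mathsf{FP}$. Otherwise $\PlH{\F}$ is $\#\mathrm P$-hard
under polynomial-time Turing reductions.
\end{theorem}

Positivity enters only through the groups that the gates generate.
Let $\Gamma_k$ be the Zariski closure, in the general linear group, of
the group generated by the $k$-site gates of $\F$ and the nonzero
scalars. A set of invertible gates is \emph{admissible} if every
$\Gamma_k$ is connected and closed under $g\mapsto g^*$.

\begin{theorem}[Admissible gates]\label{thm:admissible}
The dichotomy of Theorem~\ref{thm:main} holds for every finite
admissible set of gates with algebraic entries.
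\end{theorem}

This covers any set of invertible normal gates, for instance unitary
ones, in which the eigenvalue ratios of each gate generate a
torsion-free group (Lemma~\ref{lem:normal}). Within this class the
second question has a negative answer, and the criterion is completely
explicit on odd domains. A \emph{product gate} has the form
$a_1\otimes\cdots\otimes a_k$ with $a_i\in\B_1$.

\begin{theorem}[Odd domains]\label{thm:odd}
Let $q$ be odd and let $\F$ be a finite admissible set of gates with
algebraic entries. Then $\PlH{\F}\in\mathsf{FP}$ if every gate of $\F$
is a product gate, and $\PlH{\F}$ is $\#\mathrm P$-hard otherwise.
\end{theorem}

For even $q$, a matchgate tensored with the identity on $q/2$ further
states per site is tractable, so the parity assumption is needed.

The dichotomy does not cover singular gates or disconnected groups such
as the Clifford group. For even $q$ the criterion is algebraic, and we
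do not give a procedure that decides it from the tables of the gates.

\subsection{Applications}

Unless the problem is hard, $A$ has the parity automorphism and the
graded dimension of a Clifford algebra
(Proposition~\ref{prop:fermion}). Section~\ref{sec:applications} draws
the following consequences.

\begin{itemize}[leftmargin=*,itemsep=5pt]
\item \textbf{Arbitrary signature sets.}
On an odd domain, any signature set is hard as soon as it contains an
invertible normal gate of which no positive power is a product gate
(Corollary~\ref{cor:normal}).

\item \textbf{Finite tests.}
A two-site gate $e^{-h}$ is hard if the interaction part of $h$ has
more than $2\log_2q$ independent Schmidt factors. It is also hard if a
product of an odd number of these factors has nonzero trace
(Corollary~\ref{cor:tests}).

\item \textbf{Isotropic magnets.}
Every nonscalar positive definite gate with an irreducible connected
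symmetry group is hard (Corollary~\ref{cor:symmetry}). This includes
the Heisenberg interaction for every nonzero spin, the
bilinear--biquadratic spin-one family, and the $SU(q)$ exchange
interaction, at every nonzero coupling with algebraic weights.
\end{itemize}

\subsection{Related work}

On unrestricted graphs, complex Holant problems were classified on the
Boolean domain by Liu, Meng and Wang \cite{liuMengWang2026}, and on
every finite domain by Zhou \cite{zhou2026}. Wires can be permuted
freely there. Our interpolation lemma is the argument of
\cite[Theorem~2.6]{zhou2026}, which respects planarity.

For planar Boolean problems, dichotomies are known for counting CSP
\cite{caiFu}, for symmetric Holant signatures \cite{caiFuGuoWilliams},
and for the six- and eight-vertex models \cite{caiFuShao,eightVertex}.
On larger domains, Cai, Guo and Williams \cite{caiGuoWilliams} treated
ternary signatures that are invariant under all permutations of the
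domain. Whistler \cite{whistler2026} showed that, unless
$\mathsf{FP}=\#\mathrm P$, tractability of general planar Holant
problems is undecidable already on three states.

The closest results concern planar graph homomorphisms with nonnegative
weights. After Cai, Maran and Young \cite{cmy2026} had identified
quantum symmetry as an obstacle, the dichotomy was proved independently
by Cai and Tang \cite{caiTang2026} and by Liu and Meng
\cite{liuMeng2026}, with an explicit list of tractable matrices.
Homomorphisms to an entrywise positive matrix $M$ are the case of
Theorem~\ref{thm:main} in which $\F$ consists of the diagonal two-site
gate $\operatorname{diag}(M_{xy})$. Liu and Meng maximize the support
of the logarithm of a positive definite gadget and obtain a Cartesian
product of cliques. We also work with logarithms and a maximal gadget
family, and our product of simplices plays the part of their product of
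cliques. Cai and Tang multiply centered logarithms by expanding a series
composition to second order; Lemma~\ref{lem:expectation} is a
noncommutative form of that calculation. Neither dichotomy is used in
our proof. The correspondence between idempotents and faces comes from
the Putcha--Renner theory of reductive monoids \cite{renner}.

\subsection{Proof overview}

A general gate offers no basis of colors to separate and no entrywise
powers to interpolate. We therefore study all gadgets together.
Since the gates can be deformed to the identity, the logarithms of
gadgets form Lie algebras. Their Schmidt factors generate $A$. A wire
carrying $A$ can be deformed into a cut wire, and this lets us overlay
any two gadgets and switch either one off. As a result all gadgets with
$k$ ports lie in one irreducible variety.

Read as operators, the gadgets with $2k$ ports form an irreducible
monoid. It contains the rank-one operator that sends any nonzero
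$k$-port gadget to any other. Its unit group is therefore transitive,
so the gadgets form a flag variety. The closure of a maximal torus of
the monoid is a component of a fixed-point set in such a variety. It is
both toric and homogeneous, hence a product of projective spaces. The
weight polytope is thus a product of simplices.

Suppose that the polytope has a triangular face. Doubling the
corresponding wire twice produces three colors and a family of
interactions indexed by $3\times3$ matrices. A planar network of these
interactions evaluates to a fixed power of a three-state partition
function. This gives hardness from planar three-colorings.

Otherwise the polytope is a box. A reflection of a box involves at most
two coordinates, so each root involves at most two ports. The open
Schubert cell is then parametrized by pair marginals, which is the Wick
property. For the algorithm, we redraw an instance as nested circles
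joined by port wires. In each region between circles we contract the
wires one at a time and retain only pair marginals. To pass a circle,
we apply the Wick property to its two sides in turn.

\section{Planar gadgets and their limits}\label{sec:tools}

From now on $\F$ is admissible, except where stated. Closures are
Zariski closures. The \emph{adjoint} of a signature is
$f^\dagger(x_1,\ldots,x_n)=\overline{f(x_n,\ldots,x_1)}$; for a gate it
is $g^*$. Products and tensor products of gates are planar operations,
as are partial traces over the first or the last site.

\begin{lemma}\label{lem:normal}
Let $\F$ be any finite set of invertible normal gates such that the
eigenvalue ratios of each gate generate a torsion-free group. Then $\F$
is admissible. If a $k$-site gate $g\in\F$ is positive definite, then
$\log g\in\operatorname{Lie}\Gamma_k$.
\end{lemma}
\begin{proof}
Diagonalize $g$ in an orthonormal basis, with eigenvalues $\lambda_i$.
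Let $\Lambda$ be the lattice of integer vectors $z$ with
$\sum z_i=0$ and $\prod\lambda_i^{z_i}=1$. The closed group generated
by $g$ and the scalars consists of the invertible diagonal matrices $x$
with $\prod x_i^{z_i}=1$ for all $z\in\Lambda$. It is self-adjoint, and
it is connected because the hypothesis makes $\Lambda$ saturated. Both
properties pass to the group generated by several such groups. If $g$
is positive definite, all its real powers satisfy the same equations.
\end{proof}

\subsection{Families and interpolation}

A \emph{template} is a planar gadget in a disk whose vertices are slots
for gates. Bare wires are allowed, and a bare circle has value $q$.
Fill the slots independently, using elements of $\Gamma_k$ in the
$k$-site slots. The closure of the set of all scalar multiples of the
resulting signatures is the \emph{family} of the template. A
\emph{limit gadget} is a member of some family. The following
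properties will be used repeatedly.
\begin{itemize}
\item A family is an irreducible cone defined over $\Qb$, since the
groups $\Gamma_k$ are connected. Filling every slot with the identity
shows that it contains a noncrossing matching of bare wires.
\item If members of fixed families are inserted into a fixed planar
pattern, all the results lie in one family, that of the composite
template.
\item The adjoints of the members of a family form the family of the
mirror template.
\end{itemize}

\begin{lemma}[Interpolation]\label{lem:interpolation}
If a limit gadget $f$ has algebraic entries, then
$\PlH{\F\cup\{f\}}\le_T\PlH{\F}$.
\end{lemma}
\begin{proof}
Suppose $f$ occurs $m$ times in the instance. Let $S_k$ be the span of
the tensors $w^{\otimes m}$, where $w$ ranges over words in the
$k$-site gates of $\F$, including the empty word. These are symmetric
tensors over a fixed space, so they have $\operatorname{poly}(m)$
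coordinates. Starting from the empty word, multiply by gates and keep
each word that enlarges the span. This finds a basis of $S_k$ in
polynomial time, using words of length at most $\dim S_k$. Scalar
multiples of words are dense in $\Gamma_k$, by (G1) below, so $S_k$
contains $g^{\otimes m}$ for every $g\in\Gamma_k$.

Let $\phi(g_1,\ldots,g_r)$ be the signature of a template whose family
contains $f$. The tensor $\phi(g)^{\otimes m}$ is multilinear in the
$g_i^{\otimes m}$. It therefore lies in the span of the tensors
$\phi(w)^{\otimes m}$, where $w$ runs over the polynomially many
$r$-tuples of basis words. Passing to the closure gives
$f^{\otimes m}=\sum_wc_w\phi(w)^{\otimes m}$. The $c_w$ solve a linear
system of polynomial size over a fixed number field. The answer is
$\sum_wc_wZ(\Omega_w)$, where $\Omega_w$ has the gadget $\phi(w)$ in
place of every copy of $f$.
\end{proof}

\subsection{Algebraic groups and the hardness endpoint}

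A \emph{flag variety} is a projective variety on which a connected
reductive group acts transitively. We use the following known facts;
see \cite{borel,brion,cls,mostow}.

\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=3em]
\item A nonempty closed subsemigroup of $GL_n$ is a group. Hence the
closure of the positive powers of a positive semidefinite operator
contains the projector onto its range. The group generated by closed
connected subgroups is closed and connected, and is a finite product of
them.

\item A closed connected self-adjoint group $G\subseteq GL_n$ is
reductive. Each of its self-adjoint tori lies in a self-adjoint maximal
torus $T$. One has $G=KT^+K$, where $K$ is the unitary part of $G$ and
$T^+$ is the positive definite part of $T$.

\item On a flag variety, the fixed points of a maximal torus form one
orbit of the Weyl group. Two of them that lie on a torus-stable
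irreducible curve are exchanged by a root reflection. Each component of
the fixed set of a subtorus is a flag variety for its centralizer.

\item Let $G,T$ be as in (G2). Let $v$ be a unit $T$-eigenvector whose
projective orbit $X$ is closed. The span of $X$ is irreducible and dual
to $H^0(X,\mathcal O(1))$. If $\mathfrak n$ is the sum of the root
spaces that do not annihilate $v$, then $\exp(\mathfrak n)v$ is the set
of all $\psi$ in the cone over $X$ with $\langle v,\psi\rangle=1$.

\item A flag variety that is toric is a product of projective spaces
\cite{arzhantsev,bazhov}.

\item A flag variety of even dimension $d$ and Euler characteristic
$d+1$ is $\PP^d$. Indeed, it has one Schubert cell in each dimension.
The flag varieties with this property are the projective spaces, the
odd-dimensional quadrics, and the five-dimensional adjoint variety of
$G_2$.
\end{enumerate}

The only hardness result we need is that counting proper
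three-colorings of planar graphs is $\#\mathrm P$-hard \cite{vertigan}.

\section{Logarithms and the port algebra}\label{sec:ports}

\subsection{The largest family through the identity}

If two families of $k$-site gates contain the identity, the closure of
their product is a family containing both. By dimension there is a
largest such family $\X_k$. It is a self-adjoint monoid containing
$\Gamma_k$. Its invertible elements form a connected group
$\Lambda_k$, whose Lie algebra $\mathfrak l_k$ is the tangent space of
$\X_k$ at the identity. Maximality shows that these Lie algebras are
preserved by padding with identity sites on either side, by partial
traces over the first or last site, and by rotation through
$180^\circ$.

Put $\mathfrak m_1=\mathfrak l_1$. For $k\ge2$, let $\mathfrak m_k$
consist of the $h\in\mathfrak l_k$ whose partial traces over the first
site and over the last site both vanish.

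\begin{lemma}[Interval decomposition]\label{lem:interval}
Every element of $\mathfrak l_k$ is a sum of elements of the spaces
$\mathfrak m_j$, each acting on an interval of $j$ consecutive sites.
\end{lemma}
\begin{proof}
Let $t_i$ replace the $i$th tensor factor $a$ by $\tau(a)1$. Then
\[
 \mathrm{id}=t_1\cdots t_k+\sum_{i\le j}
 t_1\cdots t_{i-1}(1-t_i)(1-t_j)t_{j+1}\cdots t_k .
\]
Each summand involves only traces over initial and final segments, and
has its image in the required space.
\end{proof}

Fix $p\ge1$. The \emph{slices} of $h\in\B_{k-b}\otimes\B_b$ on its last
$b$ sites are the operators $(\ell\otimes\mathrm{id})h$, for linear
functionals $\ell$. Define
\begin{equation}\label{eq:U}
 U=\operatorname{span}\bigl\{z\otimes1^{\otimes(p-b)}:\
 z\text{ is a slice of }h\in\mathfrak m_k\text{ on its last $b$ sites},\
 1\le b\le p,\ b<k\bigr\},
\end{equation}
and let $A\subseteq\B_p$ be the unital algebra generated by $U$. Both
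are closed under $*$ and defined over $\Qb$. Let $E_A$ be the
orthogonal projector onto $A$ for $\langle a,b\rangle=\tau(a^*b)$.

In Definition~\ref{def:wick} and in the algorithm, $p$ is the largest
number of sites of a gate in $\F$. The structural and hardness results
hold for every $p$.

\subsection{Ports}

A \emph{port} is a group of $2p$ consecutive legs, read as an element
of $\B_p$. Joining two ports without crossings gives the pairing
$\Tr(ab)$, which we rescale to $\tau(ab)$. We call such a connection a
\emph{port wire}. The forms $\tau(a_1\cdots a_k)$ are multiples of
noncrossing matchings; we call them \emph{trace vertices}. To
\emph{cap} a port is to apply $\tau$ to it. The \emph{vacuum} is
$\vac=1\otimes\cdots\otimes1$.

The last $p$ sites of a gate $g\in\B_j\otimes\B_p$ form a port, and its
remaining legs form a similar bundle. In this way $g$ defines a linear
map $\widehat g:\B_j\to\B_p$, where
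\[
 \widehat{y\otimes z}\,(x)=\tau(y^\rho x)\,z
\]
and the anti-automorphism $\rho$ is rotation through $180^\circ$. The
range of $\widehat g$ is the span of the slices of $g$. Composition of
these maps is a planar operation, and their Hilbert adjoints are
adjoint signatures. For $j=p$ we identify $g$ with $\widehat g$ and
write $\circ$ for the product of gates. The identity gate becomes the
cut wire $J=\kb{1}{1}$, and
\begin{equation}\label{eq:parallel}
 \kb{u}{v}\circ\kb{u'}{v'}=\kb{uu'}{vv'}.
\end{equation}

\begin{lemma}\label{lem:expectation}
The Lie algebra $\mathfrak l_{2p}$ contains a positive semidefinite map
$B$ with range $U$. The family $\X_{2p}$ contains $E_A$.
\end{lemma}
\begin{proof}
Take $h,k,b$ as in \eqref{eq:U}. Pad $h$ on the right to an element of
$\mathfrak l_{j+p}$, where $j=k-b$, and keep the name $h$. Both
$\widehat h$ and $\widehat h^*$ annihilate $1$. For real $t$, let $M(t)$
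be the map of the gate $e^{th}$. For some $a\in\B_p$,
\[
 M(t)M(t)^*=J+t^2\bigl(\widehat h\widehat h^*+\kb{a}{1}+\kb{1}{a}\bigr)+O(t^3).
\]
This curve lies in one family containing $J$, hence in $\X_{2p}$. Its
leading coefficient therefore belongs to $\mathfrak l_{2p}$. As gates,
$\kb{a}{1}$ and $\kb{1}{a}$ each act on one half of the sites only.
Subtracting the partial traces over the two halves leaves
$\widehat h\widehat h^*\in\mathfrak l_{2p}$. A finite sum of these maps
has the form $B=\sum_i\kb{u_i}{u_i}$, where the $u_i$ span $U$.

By \eqref{eq:parallel}, the exponential of $B$ as a gate is
\[
 \sum_{r\ge0}\frac1{r!}\sum_{i_1,\ldots,i_r}
 \kb{u_{i_1}\cdots u_{i_r}}{u_{i_1}\cdots u_{i_r}},
\]
a positive semidefinite map with range $A$. Since $J^2=J$, maximality
makes $\X_{2p}$ closed under composition of maps. Now (G1) gives
$E_A\in\X_{2p}$.
\end{proof}

Let $\V_k$ be the set of limit gadgets with $k$ ports that lie in
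$A^{\otimes k}$. These sets are closed under cyclic rotation of ports,
adjoints, tensor products, capping, and joining two adjacent ports.
They contain the vacuum, and $E_A\in\V_2$.

\begin{proposition}[One variety of gadgets]\label{prop:irreducible}
Each $\V_k$ is an irreducible closed cone defined over $\Qb$, and is
contained in a single family.
\end{proposition}
\begin{proof}
For a family $Y$ with $k$ ports, let $Y_A$ be the closure of
$E_A^{\otimes k}Y$. It is irreducible and defined over $\Qb$, and by
Lemma~\ref{lem:expectation} it lies in a family. The union of the sets
$Y_A$ is $\V_k$. By dimension, it suffices to show that any two of
them, $Y_A$ and $Y'_A$, lie in a third.

Place the two templates in one disk. Connect each to all $k$ boundary
ports, so that only port wires belonging to different templates cross.
Put a trace vertex at every crossing, and at every boundary port where
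two wires merge. On each resulting segment insert the template of
$\X_{2p}$. This is a planar template.

Choose $E_A$ on the segments belonging to $\psi\in Y$, and $J$ on those
belonging to $\psi'\in Y'$. A trace vertex with all but two ports capped
is a plain port wire. The signature is therefore
$\tau^{\otimes k}(\psi')\,E_A^{\otimes k}\psi$. The scalar is nonzero
when $\psi'$ is a matching of bare wires. Thus the new family contains
$Y_A$, and by symmetry it contains $Y'_A$.
\end{proof}

\section{Flag varieties and weight polytopes}\label{sec:polytopes}

We read a tensor with $2k$ ports as an operator on $A^{\otimes k}$, so
that $v^\dagger\otimes w$ is $\kb{w}{v}$. A \emph{sector} is a nonzero
subspace $H\subseteq A^{\otimes k}$ whose orthogonal projector $E$ lies
in $\V_{2k}$. For example, $A^{\otimes k}$ is a sector. Put
\[
 \V(H)=\V_k\cap H,\qquad
 M(H)=\V_{2k}\cap\End(H)=E\,\V_{2k}\,E .
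\]
The first description of $M(H)$ shows that it is closed, and the second
that it is irreducible. It is a self-adjoint monoid. Its invertible
elements form a dense connected reductive group $G(H)$, which contains
the scalars and preserves $\V(H)$.

The space $\End(H)=H^\dagger\otimes H$ is again a sector, and
$\V(\End H)=M(H)$. The group $G(\End H)$ contains the left and right
multiplications by $G(H)$.

\begin{lemma}[Homogeneity]\label{lem:homogeneous}
The group $G(H)$ is transitive on the nonzero vectors of $\V(H)$. In
particular, $\PP M(H)$ is a flag variety for $G(\End H)$.
\end{lemma}
\begin{proof}
If $v,w\in\V(H)$ are nonzero, then $\kb{w}{v}\in M(H)$. Hence $w$ lies
in the closure of the orbit of $v$. Every nonzero orbit is therefore
dense in $\V(H)$. An orbit is open in its closure, so there is only
one. For the last assertion, apply this to $\End H$.
\end{proof}

By a \emph{torus of $H$} we mean a self-adjoint maximal torus $T$ of
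$G(H)$. Write $\overline T$ for its closure in $M(H)$. The \emph{weight
polytope} $\Delta(H)$ is the convex hull of its weights on $H$. For a
face $F$, let $H_F$ be the sum of the weight spaces in $F$, with
projector $E_F$. All projectors below are orthogonal.

\begin{lemma}[Faces]\label{lem:faces}
Let $T$ be a torus of $H$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Every projector in $M(H)$ commutes with some torus of $H$. The
nonzero projectors in $M(H)$ that commute with $T$ are exactly the
$E_F$.
\item A $T$-eigenvector in $\V(H)$ spans the weight space of a vertex.
\item The restriction of $T$ is a torus of the sector $H_F$, and
$\Delta(H_F)=F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each face there is a one-parameter subgroup $\lambda$ of $T$ with
$\lambda(t)\to E_F$ as $t\to0$. The $E_F$ are all the nonzero
idempotents of the affine toric variety $\overline T$.

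The group $G(H)=KT^+K$ is also dense in $M(H)$ for the Euclidean
topology, and $K$ is compact. A projector $E\in M(H)$ is therefore of
the form $kak'$, with $k,k'\in K$ and $a$ a limit of elements of $T^+$.
Then $E=EE^*=ka^2k^{-1}$ lies in the closure of $kTk^{-1}$. If $E$
commutes with $T$, the maximal tori $T$ and $kTk^{-1}$ are conjugate
inside the centralizer of $E$, so $E\in\overline T$. This proves (i).
Part (ii) is the case of a rank-one projector.

For (iii), let $L$ be the centralizer of $\lambda$. Let $N^+$ and $N^-$
be the unipotent subgroups that respectively raise and lower the
$\lambda$-degree. The set $N^+LN^-$ is dense in $G(H)$. As $H_F$ is the
part of lowest degree, $E_Fu^+\ell u^-E_F=\ell E_F$. The image of $L$
is thus a dense closed subgroup of $G(H_F)$, and so equals it. A
surjection sends maximal tori to maximal tori.
\end{proof}

\begin{theorem}[Products of simplices]\label{thm:simplices}
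For every sector $H$, the variety $\PP\overline T$ is a product of
projective spaces. Consequently $\Delta(H)$ is a product of dilated
standard simplices in the lattice generated by differences of weights.
\end{theorem}
\begin{proof}
Let $T$ act on the flag variety $\PP M(H)$ by conjugation. In the open
subset $\PP G(H)$, the component of the fixed set through the identity
is $\PP T$. Hence $\PP\overline T$ is a component of the fixed set in
$\PP M(H)$, and (G3) makes it a flag variety. It is also the projective
toric variety of the weights of $H$. By (G5) it is a product of
projective spaces. The polytope of an ample line bundle on such a
product has the stated form.
\end{proof}

The Weyl group acts on $\Delta(H)$ by affine automorphisms, and these
permute the simplex factors. If an automorphism with linear part $s$
moves a factor of dimension $d$, then $s-1$ has rank at least $d$.
We obtain the following rule.
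\begin{equation}\label{eq:reflection}
\parbox{0.85\textwidth}{\itshape
A root reflection either transposes two vertices of one factor, or
exchanges two one-dimensional factors. It acts trivially on the
remaining factors.}
\end{equation}
Theorem~\ref{thm:simplices} leaves two cases: $\Delta(H)$ has a
triangular face, or it is a \emph{box}, that is, a product of segments.

\section{Hardness from a triangle}\label{sec:hardness}

Call a sector \emph{$N$-pure} if its weight polytope is a simplex with
vertices $\mu_1,\ldots,\mu_N$, and the weight space of each $\mu_i$ is
spanned by a unit vector $v_i\in\V(H)$. We first determine the monoid
of a pure sector, and then construct pure sectors from a triangle.

\begin{lemma}[Pure sectors]\label{lem:pure}
Let $H$ be $N$-pure with torus $T$, where $N\ge3$ is odd.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $\PP M(H)\cong\PP^{N^2-1}$. Its fixed points under left and right
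multiplication by $T$ are the points $\kb{v_i}{v_j}$.
\item Every element of $M(H)$ that commutes with $T$ lies in
$\overline T$.
\item There are $n\ge1$ and a polynomial map $D:\C^N\to\overline T$,
homogeneous of degree $n$, such that $\Tr(YD(w))$ is the $n$th power of
a linear form in $w$ for each $Y\in M(H)$. For $w\ge0$, the operator
$D(w)$ acts on the weight space of a convex combination
$\sum\theta_i\mu_i$ by $\prod w_i^{n\theta_i}$, where $0^0=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (G3) applied to $\PP\V(H)$, the Weyl group is transitive on the
vertices. It acts faithfully and is generated by transpositions, so it
is $S_N$. There are therefore $N(N-1)$ roots. Since $\dim T=N$, the
variety $X=\PP M(H)$ has dimension $N^2-1$.

Let $x$ represent a fixed point of $T\times T$. The range projectors of
$xx^*$ and $x^*x$ lie in $M(H)$, and each is supported in a single
weight space. By Lemma~\ref{lem:faces} they are vertex projectors, so
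$x$ is a multiple of some $\kb{v_i}{v_j}$. Conversely these points are
fixed. The Euler characteristic of $X$ equals the number $N^2$ of fixed
points, and (G6) gives (i).

The embedding of $X$ corresponds to $\mathcal O(n)$ for some $n\ge1$.
By (G4), the span of $M(H)$ is $\operatorname{Sym}^n\C^{N^2}$ and is
irreducible under the unitary part of $G(\End H)$. This compact group
projectively preserves a Hermitian inner product on $\C^{N^2}$. By
Schur's lemma, after rescaling that inner product, the Veronese map
$\nu$ from $\C^{N^2}$ onto $M(H)$ satisfies
\begin{equation}\label{eq:veronese}
 \Tr\bigl(\nu(x)^*\nu(y)\bigr)=\langle x,y\rangle^n .
\end{equation}

Choose $\varepsilon_{ij}$ with $\nu(\varepsilon_{ij})=\kb{v_i}{v_j}$.
These vectors form an orthonormal basis. A finite cover of $T\times T$
acts diagonally in this basis, by $n$th roots of the characters on the
$\kb{v_i}{v_j}$. The elements of $M(H)$ fixed by conjugation are thus
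the image of the span of the $\varepsilon_{ii}$. This image is
irreducible of dimension $N$ and contains $T$, which proves (ii).

Write the identity as $\nu(\sum c_i\varepsilon_{ii})$. By
\eqref{eq:veronese}, $c_i^n=1$, so we may absorb $c_i$ into
$\varepsilon_{ii}$. Put $D(w)=\nu(\sum w_i\varepsilon_{ii})$. The first
assertion of (iii) is \eqref{eq:veronese}. For $w>0$, the operator
$D(w)$ is the identity multiplied by the element of $T^+$ that has
eigenvalue $w_i^n$ on $v_i$. This gives the formula for $w>0$, and
continuity extends it to $w\ge0$.
\end{proof}

\begin{lemma}[Doubling]\label{lem:doubling}
Suppose that some weight polytope has a triangular face. Then there is
a $3$-pure sector $H$, with torus $T$ and vectors $v_1,v_2,v_3$.
Moreover, for a torus of $\End H$ containing $T\times T$, the nine
vectors $v_j^\dagger\otimes v_i$ give the vertices of a face whose
sector is $9$-pure.
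\end{lemma}
\begin{proof}
Let $H$ be any sector whose polytope is a triangle; one exists by
Lemma~\ref{lem:faces}. Choose a torus $T'$ of $\End H$ containing the
left and right multiplications by $T$. Restricting characters to either
copy of $T$ maps $\Delta(\End H)$ affinely onto a triangle. Up to
translation, that triangle is the Minkowski sum of the images of the
simplex factors. No nondegenerate segment is a Minkowski summand of a
triangle. Both restriction maps are therefore constant along every
one-dimensional factor.

Now let $S\subseteq\PP M(H)$ be $T'$-stable and isomorphic to a
projective space. Suppose $T\times T$ has finitely many fixed points on
$S$, with distinct weights. The connected group $T'$ fixes each of
them, so each spans the weight space of a vertex of $\Delta(\End H)$.
The line of $S$ through two of them is $T'$-stable. By (G3), the two
vertices are exchanged by a root reflection. Their restrictions to
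$T\times T$ differ, so by the previous paragraph and
\eqref{eq:reflection} they differ in exactly one factor. Vertices that
pairwise differ in exactly one factor all differ in the same factor.
They therefore span a simplex face, and its sector is pure.

Apply this first to $S=\PP\overline T\cong\PP^2$. It is $T'$-stable
because it is a component of the fixed set of a subtorus of $T'$. Its
fixed points are the three vertex projectors. We obtain a $3$-pure
sector. Now let $H$ be this new sector, and apply the same argument to
$S=\PP M(H)\cong\PP^8$, using Lemma~\ref{lem:pure}(i).
\end{proof}

\begin{proposition}\label{prop:hard}
If the weight polytope of some sector has a triangular face, then
$\PlH{\F}$ is $\#\mathrm P$-hard.
\end{proposition}
\begin{proof}
Take $H$ from Lemma~\ref{lem:doubling}. Apply Lemma~\ref{lem:pure} to
the $9$-pure sector to obtain $n$ and $D(w)$, where
$w\in\C^{3\times3}$. Extend $D(w)$ by zero to $H^\dagger\otimes H$. It
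commutes with $T\times T$.

\emph{1. The network.}
Let $R$ be a simple plane graph without isolated vertices. Around each
vertex draw a counterclockwise circle carrying $H$. For each edge $e$,
bring its two circles together. They run in opposite directions there,
so we can apply $D(w_e)$ to them. Let $P$ be the value of this planar
network, a polynomial in the matrices $w_e$.

If every $w_e$ is a matrix unit, then each $D(w_e)$ is a tensor product
of two rank-one projectors. Thus $P=1$ if the indices agree around
every vertex, and $P=0$ otherwise.

\emph{2. Extracting a root.}
Removing one operator $D(w_e)$ leaves a limit gadget, since we may work
on the sphere. By Lemma~\ref{lem:pure}(iii), $P$ is the $n$th power of
a linear form in $w_e$ whenever the other variables are fixed. The
product of the distinct irreducible factors of $P$ that involve $w_e$
stays squarefree under a generic choice of the other variables. It
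therefore has degree one in $w_e$, and is a single factor of
multiplicity $n$. Hence $P=Q^n$ with $Q$ linear in each $w_e$. By
Step~1,
\[
 Q=\sum_{\sigma:V(R)\to[3]}c_\sigma\prod_{e=uv}w_e(\sigma(u),\sigma(v)),
 \qquad c_\sigma^n=1 .
\]

\emph{3. The phases agree.}
Let $\sigma$ and $\sigma'$ differ only at $u$. On edges not containing
$u$, take the matrix unit selected by $\sigma$. On edges at $u$, take
the sum of the two matrix units selected by $\sigma$ and $\sigma'$; on
one such edge give them coefficients $x,y>0$. Then
$Q=c_\sigma x+c_{\sigma'}y$.

For $e=uv$, the formula in Lemma~\ref{lem:pure}(iii) shows that
$D(w_e)$ is positive semidefinite and is supported where the circle of
$v$ has the vertex weight indexed by $\sigma(v)$. That weight space is
a line. So $D(w_e)$ is the projector onto this line, tensored with an
operator $B_e\in M(H)$ on the circle of $u$. Each $B_e$ is positive
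semidefinite and commutes with $T$. By Lemma~\ref{lem:pure}(ii), the
$B_e$ commute with one another. They all have a positive eigenvalue on
the vertex vector indexed by $\sigma(u)$. Therefore
\[
 (c_\sigma x+c_{\sigma'}y)^n=\Tr\prod_{e\ni u}B_e>0\qquad(x,y>0).
\]
The argument of $c_\sigma x+c_{\sigma'}y$ is continuous and takes
finitely many values, so it is constant. Hence $c_\sigma=c_{\sigma'}$,
and all the $c_\sigma$ are equal.

\emph{4. The reduction.}
Let $f=D(w)$, where $w(i,j)=1$ for $i\ne j$ and $w(i,i)=0$. With $f$ on
every edge, the network evaluates to the $n$th power of the number of
proper three-colorings of $R$. As $R$ varies, these identities are
polynomial equations in the entries of $f$ with rational coefficients.
They have a complex solution in a family, which is defined over $\Qb$.
By the Nullstellensatz they have an algebraic solution in that family.
Lemma~\ref{lem:interpolation} and the extraction of an integer $n$th
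root now count three-colorings.
\end{proof}

\section{Boxes and the elimination algorithm}\label{sec:algorithm}

\subsection{The Wick property}

Call a torus of $A$ \emph{adapted} if it commutes with $J$. Such a
torus exists by Lemma~\ref{lem:faces}, and $1$ then spans the weight
space of a vertex of $\Delta(A)$.

\begin{proposition}\label{prop:wick}
Suppose that $\Delta(A^{\otimes4})$ is a box, and let $1\le k\le4$.
A tensor product of $k$ adapted tori is a torus of $A^{\otimes k}$.
Let $\mathfrak n$ be the sum of its root spaces that do not annihilate
$\vac$. Every $\psi\in\V_k$ with $\tau^{\otimes k}(\psi)=1$ is given by
a fixed polynomial function of its orthogonal projection to
$\mathfrak n\vac$. This projection is a linear function of the
marginals of $\psi$ on at most two ports.
\end{proposition}
\begin{proof}
Requiring some ports to be in the vacuum defines a sector of
$A^{\otimes4}$, whose monoid is that of the remaining ports. By
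Lemma~\ref{lem:faces}, every $\Delta(A^{\otimes k})$ with $k\le4$ is a
box. Put $r=\dim\Delta(A)$.

Let $T$ be a torus of $A^{\otimes k}$ containing the given product
$T_0$. The vacuum line is a weight space of $T_0$. The subspace in
which all ports but one are in the vacuum is a sum of such weight
spaces. Their projectors thus commute with $T$. They define a vertex of
$\Delta(A^{\otimes k})$ and $k$ faces through it, each of dimension
$r$.

Restriction of characters maps $\Delta(A^{\otimes k})$ onto the box
$\Delta(A)^k$, and only the vacuum vertex maps to the vacuum vertex.
Each edge at the vacuum therefore maps to a nondegenerate segment that
is a Minkowski summand of $\Delta(A)^k$. Such a segment is parallel to
a coordinate axis, so the edge lies in one of the $k$ faces. It follows
that $\dim\Delta(A^{\otimes k})\le kr$, and $T=T_0$.

Use lattice coordinates in which the vacuum is the origin and the box
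lies in the positive orthant. Each coordinate belongs to one port. A
root $\alpha$ occurring in $\mathfrak n$ is a nonzero vector with
nonnegative entries. By \eqref{eq:reflection} it has at most two
nonzero coordinates. For a root vector $X_\alpha$, the tensor
$X_\alpha\vac$ is thus in the vacuum outside two ports. This proves the
last assertion.

By Lemma~\ref{lem:homogeneous} and (G4), we have
$\psi=\exp(\sum x_\alpha X_\alpha)\vac$, a polynomial in the
$x_\alpha$. The vectors $X_\alpha\vac$ are orthogonal. The coefficient
of $X_\alpha\vac$ in the projection of $\psi$ is $x_\alpha$ plus a
polynomial in the $x_\beta$ for roots $\beta$ of smaller coordinate
sum. This triangular system has a polynomial inverse.
\end{proof}

In particular, a box gives the Wick property. Whenever that property
holds, its polynomial map can be taken over $\Qb$: the coefficients are
subject to linear equations, one for each algebraic point of $\V_4$
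with $\tau^{\otimes4}(\psi)=1$.

\subsection{Redrawing an instance as circles}

Now $p$ is the largest number of sites of a gate of $\F$. All tensors
constructed in this subsection are fixed in advance and lie over one
number field.

We need curves through the identity. If $g$ is an algebraic point of a
connected group that is defined over $\Qb$ and contains the scalars,
there is a polynomial curve $g(t)$ over $\Qb$ in the matrix closure of
the group, with $g(0)=1$ and $g(1)=g$. To see this, write $g=g_sg_u$.
Join the identity to $g_u$ by $\exp(t\log g_u)$, and to $g_s$ by a line
in the coordinates of a torus containing it. Then clear denominators,
and multiply by a linear scalar factor to restore the endpoints.

A \emph{bead} is a tensor with one $q$-state wire passing through it
and at most one port, with values in $A$, on each side of the wire.

\begin{lemma}[Circles and beads]\label{lem:beads}
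An instance $\Omega$ can be converted in polynomial time into a planar
network $\Omega(t)$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item It consists of disjoint circles carrying beads, and port wires
that join beads without crossing a circle or one another.
\item The beads come from a fixed finite list. Their entries are
polynomials in $t$, and they are limit gadgets for every $t$.
\item Its value at $t=1$ is $Z(\Omega)$.
\item Keep any set of circles and any set of port wires between them,
and cap all other ports. The result has nonzero value at $t=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k\le p$, consider the $g\in\B_k$ whose slices on the last $b$
sites, padded to $p$ sites, lie in $A$ for all $1\le b<k$. They form a
unital algebra, which contains $\mathfrak m_k$ by \eqref{eq:U}. Let
$\Lambda_k^A$ be the identity component of its intersection with
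$\Lambda_k$. The Lie algebra of this group contains $\mathfrak m_k$.
By Lemma~\ref{lem:interval} and (G1), $\Lambda_k$ is a finite product of
groups $\Lambda_j^A$ acting on intervals. All these groups are defined
over $\Qb$. We may therefore replace each gate of $\F$ by a fixed
circuit of algebraic gates from the groups $\Lambda_j^A$. Replace each
of those gates by a polynomial curve $g(t)$ as above.

Define $W:A\to\B_1\otimes A$ by restricting the linear map
\[
 a\otimes z\longmapsto a\otimes E_A(z\otimes1)
 \qquad(a\in\B_1,\ z\in\B_{p-1}).
\]
It places the first site of its input port on a wire and passes the
other sites to its output port. It is drawn with bare wires and two
copies of $E_A$, so it is a bead and a limit gadget.

Let $g(t)$ act on $j\ge2$ sites. Pad its last $j-1$ sites to a port.
This makes it a bead on its first site. Feed the port through $j-1$
copies of $W$ and cap the final port. At every stage the padded slices
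already lie in $A$, so the projectors $E_A$ have no effect. The chain
therefore equals $g(t)$. A one-site gate is a bead without ports.

The $q$-state wires now form disjoint circles, which gives (i)--(iii).
At $t=0$, the first bead of a chain is an identity wire with a vacuum
port, and $W(1)=1\otimes1$. Every capped piece of a chain thus consists
of identity wires. The value in (iv) is a power of $q$.
\end{proof}

\subsection{Elimination}

\begin{proposition}\label{prop:algorithm}
If $\F$ has the Wick property, then $\PlH{\F}\in\mathsf{FP}$.
\end{proposition}
\begin{proof}
We compute the value of $\Omega(t)$ as a polynomial and set $t=1$. The
\emph{record} of a tensor in $\V_k$ is the list of its marginals on at
most two ports. It has $O(k^2)$ entries. When fewer ports are present
than a formula requires, we add ports in the vacuum.

\emph{1. One region.}
Consider a closed plane network of port wires whose vertices are
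members of the varieties $\V_k$, given by their records. The record of
a tensor product is obtained by multiplying entries. Suppose that we
join two adjacent ports $a,b$ of a tensor $\psi\in\V_k$. The new
marginal on ports $i,j$ is a contraction of the marginal of $\psi$ on
$i,j,a,b$, which belongs to $\V_4$. If $\tau^{\otimes k}(\psi)\ne0$, the
Wick property expresses it as a fixed rational function of boundedly
many entries of the record. The record can therefore be updated with
$O(k^2)$ arithmetic operations, and the new tensor lies in $\V_{k-2}$.

In each connected component, contract the edges of a spanning tree.
Each contraction is a tensor product followed by a join of adjacent
ports. The remaining edges are noncrossing loops at one vertex, and one
of them always has adjacent ends. This evaluates the network, provided
that the divisors $\tau^{\otimes k}(\psi)$ are nonzero.

\emph{2. Passing a circle.}
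For a circle $C$, let $\psi_C$ be the tensor on its outer ports formed
by $C$ and everything inside it. It belongs to some $\V_k$. We compute
its record, assuming that the records of the circles immediately inside
$C$ are known.

Fix in advance a basis $y_1,\ldots,y_s$ of the span of $\V_2$,
consisting of algebraic members of $\V_2$. By
Lemma~\ref{lem:homogeneous}, each is the image of $\vac$ under an
algebraic element of $G(A^{\otimes2})$. There are thus polynomial
curves $y_\ell(t)$ in $\V_2$ with $y_\ell(0)=\vac$ and
$y_\ell(1)=y_\ell$. They form a basis over the field of rational
functions. The pairing that joins two members of the span of $\V_2$ is
nondegenerate, since $y$ paired with $y^\dagger$ gives $\|y\|^2$. To
find the marginal of $\psi_C$ on two outer ports $i,j$, it therefore
suffices to find its pairing with each $y_\ell(t)$.

Attach $y_\ell(t)$ to $i,j$ and cap the other outer ports. Remove the
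interior of $C$. On the sphere, what remains is a planar limit gadget
$\varphi$ on the \emph{inner} ports of $C$, so it too belongs to some
$\V_k$. Its record can be computed directly. Each entry is a bounded sum
of traces of products of $q\times q$ matrices around $C$, because at
most four ports of $C$ are uncapped. The required pairing is the value
of a closed plane network whose vertices are $\varphi$ and the tensors
$\psi_{C'}$ of the circles immediately inside $C$. Step~1 evaluates it.

Process the circles from the inside out. Finally apply Step~1 to the
outermost circles.

\emph{3. Divisions and bit complexity.}
At $t=0$ every $y_\ell(t)$ is a pair of caps. Each divisor in Step~1 is
then the value of a network as in Lemma~\ref{lem:beads}(iv). It is thus
a nonzero polynomial, and the updates are valid identities of rational
functions in $t$.

With $m$ beads there are $O(m^2)$ applications of Step~1, each using
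$O(m^3)$ operations. Every stored entry is an entry of an actual network
of $O(m)$ fixed polynomial tensors. It is consequently a polynomial of
degree $O(m)$ with coefficients of polynomial bit length. Each new
entry is a fixed rational function of $t$ and boundedly many earlier
entries, so exact polynomial arithmetic computes it in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:admissible}]
Positive definite gates are admissible by Lemma~\ref{lem:normal}. If
$\F$ has the Wick property, apply Proposition~\ref{prop:algorithm}.
Otherwise $\Delta(A^{\otimes4})$ is not a box, by
Proposition~\ref{prop:wick}. It then has a triangular face by
Theorem~\ref{thm:simplices}, and Proposition~\ref{prop:hard} gives
hardness.
\end{proof}

\section{Fermionic structure and applications}\label{sec:applications}

\subsection{Parity and dimension}

The next proposition holds for every choice of $p$. By
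Proposition~\ref{prop:hard}, the failure of any of its conclusions
implies $\#\mathrm P$-hardness.

\begin{proposition}\label{prop:fermion}
Suppose that $\Delta(A^{\otimes4})$ is a box. There is an orthogonal
decomposition $A=\bigoplus_{d\ge0}A_d$ with $A_0=\C1$ and $A_1=U$ such
that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item the map $\theta$ acting by $(-1)^d$ on $A_d$ is a
trace-preserving $*$-automorphism;
\item $\sum_d(\dim A_d)\,z^d=(1+z)^{\dim U}$;
\item if $U\ne0$, then $q$ is even.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix an adapted torus $T$. Use lattice coordinates in which
$\Delta(A)=\prod_i[0,n_i]$, with the vacuum at the origin and unit
vectors $e_i$. Let $P_\mu$ project onto the weight space of $\mu$. Let
$A_d$ be the sum of the weight spaces with coordinate sum $d$. The
chart of $\PP\overline T$ at the vacuum is an affine space, so the
weights generate the semigroup of nonnegative integer vectors. In
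particular $P_{e_i}\ne0$.

\emph{Roots.}
For $k\le4$, a root reflection $s_\alpha$ of $G(A^{\otimes k})$
preserves the box and its lattice. For each unit vector $e$, the
difference $s_\alpha(e)-e$ is an integer multiple of $\alpha$. By
\eqref{eq:reflection}, every root therefore has the form $\pm e$,
$\pm2e$, or $\pm e\pm e'$ with $e\ne e'$.

On $\End A=A^{\otimes2}$ we use the left and right multiplications by
$T$, which form a product of adapted tori. We choose signs so that
$\kb{u}{v}$ has weight $(\mu,\mu')$ when $u,v$ have weights $\mu,\mu'$.
The monoid $M(A)=\V_2$ contains
\begin{equation}\label{eq:noise}
 S(x)=\sum_\mu x^\mu P_\mu=J+\sum_ix_iP_{e_i}+\cdots .
\end{equation}
Its tangent space at $J$ is $\C J\oplus\mathfrak nJ$. Hence
$\alpha_i=(e_i,e_i)$ is a root, with a root vector $X_i$ satisfying
$X_iJ=P_{e_i}$.

We claim that no unit vector is a root of $G(A^{\otimes k})$. Otherwise
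$\V_k$ has a tangent vector at the vacuum of weight $e_i$ on one port.
Capping the other ports shows that $e_i$ is a root of $G(A)$, say with
root vector $Y$. Left multiplication by $Y$ and right multiplication by
$Y^*$ are then commuting root vectors of $G(\End A)$. But their roots
$(e_i,0)$ and $(0,e_i)$ add up to the root $\alpha_i$, so they cannot
commute.

\emph{Parity.}
All roots thus have even coordinate sum. For $k\le4$, the map
$\theta^{\otimes k}$ commutes with $G(A^{\otimes k})$ and fixes the
vacuum, so it fixes $\V_k$ pointwise. Applying this to the trace
vertices restricted to $A$ shows that $\theta$ preserves $\tau(ab)$ and
$\tau(abc)$. It is therefore a trace-preserving automorphism. It is
also unitary, so it commutes with $*$. This proves (i).

The map $B$ of Lemma~\ref{lem:expectation} is tangent to $M(A)$ at $J$.
Both $B$ and $B^*$ annihilate $1$, so its components have weights of
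the form $(e_i,e_j)$. Thus $U\subseteq A_1$. Conversely, $M(A)$ lies in
a family containing $J$, so $P_{e_i}\in\mathfrak l_{2p}$. The partial
traces of this gate over both halves vanish. All its interval
components therefore cross the middle cut, and its range lies in $U$.
Hence $A_1=U$.

\emph{Dimension.}
The elements $S(x)$ and $\exp(\sum x_iX_i)J$ of $M(A)$ both have vacuum
coefficient one and projection $\sum x_iP_{e_i}$ to $\mathfrak nJ$.
They are equal by Proposition~\ref{prop:wick}. For $i\ne j$, the
vectors $\alpha_i\pm\alpha_j$ have four nonzero coordinates and are not
roots. The copies of $\mathfrak{sl}_2$ generated by $X_i,X_i^*$ thus
commute. For the $i$th copy, $J$ is a lowest weight vector generating a
module of dimension $n_i+1$. Taking squared norms in \eqref{eq:noise}
and putting $z_i=|x_i|^2$ gives
\[
 \sum_\mu(\operatorname{rank}P_\mu)\,z^\mu=\prod_i(1+c_iz_i)^{n_i},
 \qquad c_i>0 .
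\]
The reflection in $\alpha_i$ sends the two $i$th coordinates $(a,b)$ to
$(n_i-b,n_i-a)$ and preserves weight multiplicities in $\End A$. The
distribution of the $i$th coordinate on $A$ is therefore symmetric
about $n_i/2$. This forces $c_i=1$ and proves (ii).

\emph{The domain size.}
If $U\ne0$, then (ii) shows that $\theta$ has trace zero as a linear
map on $A$. Write $A=\bigoplus_j\operatorname{Mat}_{d_j}(\C)$, where
block $j$ has multiplicity $m_j$ in $\B_p$. Then $q^p=\sum m_jd_j$.
Two blocks exchanged by $\theta$ have equal values of $m_jd_j$, since
$\theta$ preserves $\tau$, and they contribute nothing to its trace. On
a fixed block, $\theta$ is conjugation by a Hermitian involution $R_j$
and has trace $(\Tr R_j)^2$. Every such $R_j$ is thus traceless, so
$d_j$ is even. Hence $q^p$ is even.
\end{proof}

\subsection{Odd domains}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
A network of product gates falls apart into circles, each of which
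evaluates to the trace of a product of matrices. Conversely, if
$\Delta(A^{\otimes4})$ is not a box, the problem is hard. If it is a
box, Proposition~\ref{prop:fermion}(iii) gives $U=0$. Then
$\mathfrak m_k=0$ for all $k\ge2$, and by Lemma~\ref{lem:interval}
every element of $\mathfrak l_k$ is a sum of one-site terms. The
connected group $\Lambda_k$ therefore consists of product gates.
\end{proof}

\begin{corollary}\label{cor:normal}
Let $q$ be odd and let $\mathcal S$ be any finite set of algebraic
signatures. If $\mathcal S$ contains an invertible normal gate $g$ of
which no positive power is a product gate, then $\PlH{\mathcal S}$ is
$\#\mathrm P$-hard.
\end{corollary}
\begin{proof}
Let $r$ be the order of the torsion subgroup of the group generated by
the eigenvalue ratios of $g$. The planar gadget $g^r$ is admissible by
Lemma~\ref{lem:normal}. Apply Theorem~\ref{thm:odd}.
\end{proof}

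\subsection{Quantum spin interactions}

The last two corollaries hold for every $q$.

\begin{corollary}[Finite tests]\label{cor:tests}
Let $g$ be an algebraic positive definite two-site gate. Write
\[
 \log g=a\otimes1+1\otimes b+\sum_{i=1}^ry_i\otimes z_i,
\]
where the $y_i$ and the $z_i$ are two linearly independent lists of
traceless matrices. Let $U_0$ be the span of all $z_i$ and
$y_i^{\mathsf T}$. Then $\PlH{\{g\}}$ is $\#\mathrm P$-hard if
$\dim U_0>2\log_2q$, or if some product of an odd number of elements of
$U_0$ has nonzero trace.
\end{corollary}
\begin{proof}
By Lemmas~\ref{lem:normal} and~\ref{lem:interval},
$\sum y_i\otimes z_i$ lies in $\mathfrak m_2$. So does its rotation
$\sum z_i^{\mathsf T}\otimes y_i^{\mathsf T}$. With $p=1$ we get
$U_0\subseteq U$. In the case of a box,
Proposition~\ref{prop:fermion} gives $2^{\dim U}=\dim A\le q^2$.
Moreover $\theta$ negates every odd product and preserves its trace.
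\end{proof}

\begin{corollary}[Continuous symmetry]\label{cor:symmetry}
Let $K$ be a connected group of unitary matrices acting irreducibly on
$\C^q$. Suppose that $\F$ is admissible and that every $k$-site gate of
$\F$ commutes with $u^{\otimes k}$ for all $u\in K$. Then $\PlH{\F}$ is
$\#\mathrm P$-hard unless every gate is a scalar multiple of the
identity.
\end{corollary}
\begin{proof}
If some gate is not scalar, then some $\operatorname{Lie}\Gamma_k$
contains a nonscalar $K$-invariant element. Its interval components are
invariant, and its one-site components are scalar by Schur's lemma.
Hence some $\mathfrak m_j$ with $j\ge2$ contains a nonzero invariant
element. Take $p=1$. The slices of this element on its last site, with
their adjoints, span a nonzero subspace $U_0\subseteq U$ that is stable
under conjugation by $K$.

Let $A'$ be the unital algebra generated by $U_0$. The connected group
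$K$ fixes its minimal central projectors, so irreducibility makes $A'$
a simple matrix algebra. Suppose $\Delta(A^{\otimes4})$ is a box. The
automorphism $\theta$ acts by $-1$ on $U_0$, so it preserves $A'$ and
commutes there with $K$. On $A'$ it is conjugation by a Hermitian
involution, unique up to sign. By connectedness $K$ fixes this
involution, which is therefore scalar. This contradicts $U_0\ne0$, and
Proposition~\ref{prop:hard} applies.
\end{proof}

\end{document}
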